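\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Almost Hermitian structures with small torsion]{Almost Hermitian structures with small torsion and biharmonic almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed manifold every homotopy class of almost complex structures contains almost Hermitian structures $(g,J)$ of volume one for which $\sup|\nabla J|$ and the diameter are arbitrarily small. The manifold need not admit a complex or a symplectic structure. In dimension four we deduce that the energy $\int|\Delta J|^2dv$ has infimum zero in every homotopy class when the metric is allowed to vary. We also show that every homotopy class is, up to sign, the only class containing an energy-minimizing biharmonic almost complex structure for some nonempty open set of metrics. W. He conjectured that the minimizing class is a differential invariant. Our result disproves this on every closed four-manifold which has more than one class up to sign.
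\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $2n\geq4$ with an almost Hermitian structure $(g,J)$, and let $\omega=g(J\cdot,\cdot)$. The structure is K\"ahler exactly when its \emph{torsion} $\nabla J$ vanishes. The torsion is equivalent to the pair formed by $d\omega$ and the Nijenhuis tensor $N$. It is natural to look for the structures which are closest to being K\"ahler; see Calabi--Gluck \cite{CG}, Wood \cite{Wood} and He \cite{He19}. In dimension four He \cite{He} introduced the scale invariant energy
\[
\cE_2(J)=\int_M|\Delta_gJ|^2dv,\qquad J\in\cJ_g,
\]
where $\cJ_g$ is the space of $g$-compatible almost complex structures. He proved, using the regularity theory of He--Jiang \cite{HJ}, that for every $g$ the minimum is attained and that the minimizers are smooth. He proposed to treat these \emph{energy-minimizing biharmonic almost complex structures} as substitutes for K\"ahler structures, and to extract invariants of $M$ from them.

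The basic question behind this proposal is whether topology forces any torsion at all. Since $|\nabla J|$ scales like an inverse length, one has to fix the volume or bound the diameter. Our main result answers the question for both normalizations at once, in all dimensions and in the uniform norm.

\begin{thm}\label{main1}
Let $\sigma$ be a homotopy class of almost complex structures on $M$. For every $\epsilon>0$ there is a smooth almost Hermitian structure $(g,J)$ with $J\in\sigma$ and
\[
\Vol(M,g)=1,\qquad \diam(M,g)<\epsilon,\qquad \sup_M|\nabla J|_g<\epsilon .
\]
\end{thm}

In particular the infimum of $\|\nabla J\|_{L^p}$ over structures of volume one is zero for every $p\leq\infty$. This holds for manifolds such as $\#3\,\C P^2$, which is neither complex nor symplectic, and there is no restriction on the fundamental group or on the characteristic numbers. The control of the volume is the substantial part of the theorem.

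The closest earlier result concerns symplectic manifolds. L\^e and Wang \cite{LW} asked whether $\int|N|^2$ can have positive infimum over the structures compatible with a symplectic form. Evans \cite{Evans} showed that the infimum is zero when the form is rational, and pointed out that his method does not reach the scale invariant exponent $2n$. Fernandez, Shin and Wilson \cite{FSW} found homogeneous examples with arbitrarily small Nijenhuis tensor. Manifolds with small $\nabla J$ are studied by means of convergence theory in Clemente--Simpson \cite{CS}. Theorem \ref{main1} gives no curvature bound, and none can be expected: with unit volume and bounded curvature and diameter, a limit would carry a parallel nondegenerate $2$-form.

Our second result concerns the homotopy class of the energy-minimizers in dimension four. He \cite[Section 4.2]{He} conjectured that on a (simply-connected, non-spin) four-manifold this class is unique up to sign and is a differential invariant, independent of the generic metric used to define it. Write
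\[
E_g(\sigma)=\inf\{\cE_2(J): J\in\cJ_g\cap\sigma\},
\]
and let $-\sigma$ be the class of $-J$. Note that $E_g(-\sigma)=E_g(\sigma)$.

\begin{thm}\label{main2}
There is an absolute constant $c_0>0$ with the following property. Let $\sigma$ be a homotopy class of almost complex structures on a closed connected four-manifold, and let $0<\epsilon<c_0$. Then there is a nonempty $C^2$-open set of smooth metrics $g$ such that
\[
E_g(\sigma)<\epsilon,\qquad E_g(\sigma')\geq c_0\quad\text{for all }\sigma'\neq\pm\sigma .
\]
For these metrics every minimizer of $\cE_2$ on $\cJ_g$ lies in $\sigma$ or in $-\sigma$.
\end{thm}

Hence the minimizing class is independent of the metric only if there is just one class up to sign. The literal conjecture is already in conflict with diffeomorphisms of blown-up K\"ahler surfaces which move $\pm c_1$. Theorem \ref{main2} shows that it cannot be repaired by restricting to generic metrics or by working modulo diffeomorphisms. For example, by Wu's criterion every odd multiple of the fiber class of the elliptic surface $\C P^2\#9\overline{\C P^2}$ is the first Chern class of an almost complex structure. This simply-connected non-spin surface therefore has infinitely many classes, no two related by a diffeomorphism, each of which is minimizing for an open set of metrics. On the $K3$ surface, Donaldson's class with $c_1=0$ and no integrable representative \cite{Don} is minimizing for an open set of metrics.

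We briefly describe the proof of Theorem \ref{main1}. By scaling, the problem is to make the volume tend to zero while the torsion stays bounded. We treat $N$ and $d\omega$ on disjoint sets. Where $\omega$ is closed, a corrugation in the spirit of convex integration \cite{Gromov} pushes $N$ into a set of small volume and increases $\sup|N|$ only by a dimensional factor (Section \ref{s2}). Next we find a nondegenerate form in $\sigma$ which is closed outside a region where it is invariant under an $n$-torus (Section \ref{s3}). The main input is the theorem of Eliashberg and Murphy \cite{EM} on symplectic cobordisms. It leaves a ball with overtwisted boundary, and we show that the toric region can absorb this ball. On the toric region we shrink the orbits, as in Cheeger--Gromov \cite{ChG}, and stretch the orbit space. The torsion is then bounded everywhere and small on most of $M$, and where it is small the volume can be removed (Section \ref{s4}).

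For Theorem \ref{main2} we add many small K\"ahler bumps to the metric (Section \ref{s5}). They create a spectral gap, which lets us control $\Delta J$ and also excludes the other homotopy classes. In the Appendix we comment on the transversality conjecture of \cite{He}.

\section{Concentration of the Nijenhuis tensor}\label{s2}

Let $\theta^1,\dots,\theta^n$ be a local coframe of $(1,0)$-forms which is unitary, in the sense that $\omega=\frac i2\sum\theta^j\wedge\bar\theta^j$. Let $e_1,\dots,e_n$ be the dual frame. Up to a constant, the Nijenhuis tensor is the trilinear form on $T^{0,1}M$ with components
\[
N_{jkl}=d\theta^j(\bar e_k,\bar e_l),\qquad |N|^2=\sum_j\sum_{k<l}|N_{jkl}|^2 .
\]
It is well known that $|\nabla J|$ and $|d\omega|+|N|$ bound each other up to dimensional constants. In particular
\begin{equation}\label{coframe}
|\nabla J|\leq C\sum_j|d\theta^j| .
\end{equation}
The torsion of a structure is always measured in its own metric. In this section $\omega$ is fixed, and so are the volume form and the homotopy class of $J$.

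\begin{prop}\label{conc}
Let $O\subset M$ be an open set on which $d\omega=0$ and $|N|<A$. For every $\delta>0$ there is an $\omega$-compatible $J'$, equal to $J$ outside a compact subset of $O$, whose Nijenhuis tensor satisfies
\[
|N'|\leq C_nA\ \text{ on }O,\qquad \Vol\{x\in O:|N'|\geq\delta\}<\delta .
\]
The constant $C_n$ depends only on $n$.
\end{prop}

For a complex line $L\subset T_xM$, choose the frame so that $e_1$ spans $L^{1,0}$ and put $|N_L|^2=\sum_{a\geq2}|N_{11a}|^2$.

\begin{lemma}\label{alg}
There is $\eta=\eta(n)\in(0,\frac12]$ such that, at every point where $d\omega=0$, some complex line $L$ satisfies $|N_L|^2\geq2\eta|N|^2$.
\end{lemma}

\begin{proof}
The equation $(d\omega)^{0,3}=0$ says that the totally skew part of $N$ vanishes. If $N_L=0$ for all $L$, then $N(v,v,\cdot)=0$ for all $v$, so $N$ is totally skew and hence zero. The lemma follows by compactness of the unit sphere in the space of such tensors.
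\end{proof}

The next lemma redistributes the component $N_L$ according to a prescribed weight.

\begin{lemma}\label{corr}
Let $B$ be a closed ball on which $d\omega=0$. Let $f$ be a function on $B$ without critical points, and let $L$ be the complex line field containing $\nabla f$. Let $w\geq0$ be a smooth function on $B\times\R/\Z$ with $\int_0^1w(x,t)dt=1$, and with $w=1$ for $x$ near $\p B$. Then for large $\lambda$ there is an $\omega$-compatible $J'$, equal to $J$ near $\p B$, such that
\begin{equation}\label{newN}
|N'|^2\leq\frac{w^2}{H^2}|N_L|^2+\frac{|N|^2-|N_L|^2}{1-\eta}+O(\lambda^{-1})
\end{equation}
uniformly on $B$. Here $H=1-\eta+\eta w$, and $w,H$ are evaluated at $(x,\lambda f(x))$.
\end{lemma}

\begin{proof}
Let $\pi$ be the complex bilinear skew form on $1$-forms dual to $\omega$. A compatible almost complex structure is the same as a $\pi$-Lagrangian subbundle $\Lambda^{1,0}$ on which the Hermitian form $i\pi(\theta,\bar\theta)$ is definite, with a fixed sign. Put
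\[
Y=\nabla f/|df|^2,\quad X=JY,\quad \gamma=-df\circ J,\quad \zeta=df+i\gamma,\quad \bar Z=Y+iX .
\]
Choose the unitary coframe with $\theta^1=\zeta/|df|$. The indices $a,b$ run from $2$ to $n$ and are summed when repeated. The forms $df,\gamma$ are $\pi$-orthogonal to all $\theta^a,\bar\theta^a$.

The matrix $d\theta^a(X,\bar e_b)$ is symmetric. Indeed, $X$ is a multiple of the Hamiltonian field $X_f$, which preserves $\pi$ because $d\omega=0$. Since $\mathcal L_{X_f}\theta^a=\iota_{X_f}d\theta^a$, the symmetry follows by differentiating $\pi(\theta^a,\theta^b)=0$ along $X_f$. Set
\[
S_{ab}=-i\eta\,d\theta^a(X,\bar e_b),\qquad c_a=d\zeta(\bar Z,\bar e_a)-i\eta\,d\zeta(X,\bar e_a).
\]
Let $W(x,t)=\int_0^t(w(x,t')-1)dt'$, which is periodic in $t$, and let $u(x)=\lambda^{-1}W(x,\lambda f(x))$. Then $du=(w-1)df+\lambda^{-1}d_xW$. We define
\[
\zeta'=\zeta+\eta\,du+u\,c_a\bar\theta^a,\qquad \theta'^a=\theta^a+u\,S_{ab}\bar\theta^b+q_a\,df ,
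\]
with $q_a$ to be determined. We have $\pi(\theta'^a,\theta'^b)=0$ because $S$ is symmetric. The remaining conditions $\pi(\zeta',\theta'^a)=0$ hold if
\[
q_a=-\frac{\pi(\zeta',\theta^a+uS_{ab}\bar\theta^b)}{\pi(\zeta',df)} .
\]
Now $\zeta'=H\,df+i\gamma+\lambda^{-1}(\eta\,d_xW+Wc_a\bar\theta^a)$. So the denominator is bounded away from zero for large $\lambda$, and $q_a=\lambda^{-1}\tilde q_a(x,\lambda f,\lambda^{-1})$ with $\tilde q_a$ smooth and periodic in its second argument. In particular $q_a$ and $dq_a\wedge df$ are $O(\lambda^{-1})$.

It follows that $\zeta',\theta'^a$ define a compatible $J'$, which equals $J$ near $\p B$. Up to $O(\lambda^{-1})$, its $(1,0)$-forms have the orthogonal basis $\zeta_H=H\,df+i\gamma,\ \theta^a$, and its $(0,1)$-vectors have the orthogonal basis
\[
\bar Z_H=Y+iHX=\bar Z+i\eta(w-1)X,\qquad \bar e_a .
\]
Up to the same error, the new lengths of $\zeta_H$ and $\bar Z_H$ are $H^{1/2}$ times the old lengths of $\zeta$ and $\bar Z$, the lengths of $\theta^a$ and $\bar e_a$ are unchanged, and
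\[
d\zeta'=d\zeta+(w-1)c_a\,df\wedge\bar\theta^a,\qquad d\theta'^a=d\theta^a+(w-1)S_{ab}\,df\wedge\bar\theta^b .
\]
The values of these forms on the pairs $(\bar e_a,\bar e_b)$ are thus unchanged. By the choice of $c$ and $S$,
\[
d\zeta'(\bar Z_H,\bar e_a)=w\,d\zeta(\bar Z,\bar e_a),\qquad d\theta'^a(\bar Z_H,\bar e_b)=d\theta^a(\bar Z,\bar e_b),
\]
again up to $O(\lambda^{-1})$. After the frames are normalized, $N_{11a}$ has been multiplied by $w/H$, the components with exactly one index $1$ by $H^{-1/2}$, and the others by $1$. Since $H\geq1-\eta$, this gives \eqref{newN}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Fix $\delta'>0$. By Lemma \ref{alg} and $1-2\eta\leq(1-\eta)^2$, every point of $O$ has a neighborhood with a function $f$, without critical points, for which
\[
|N|^2-|N_L|^2<(1-\eta)^2A^2 .
\]
By Vitali's theorem, finitely many disjoint closed balls contained in such neighborhoods cover $O$ up to volume $\delta'/2$. On each ball we apply Lemma \ref{corr} with $w=1+\chi(x)(v(t)-1)$. Here $0\leq\chi\leq1$ is a cutoff function which equals $1$ on most of the ball, and $v\geq0$ has mean one and is supported in a short interval. Since $df\neq0$, we can arrange that for all large $\lambda$ the part of the balls where $w(x,\lambda f(x))\neq0$ has total volume less than $\delta'/2$.

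We have $w/H\leq\eta^{-1}$ and $(1-\eta)^{-1}\leq\eta^{-2}$. Hence for large $\lambda$, \eqref{newN} gives $|N'|<A/\eta$ on $O$. It also gives $|N'|<(1-\eta)^{1/2}A$ on an open set $O'\subset O$ with $\Vol(O\setminus O')<\delta'$.

We repeat the construction with $O'$ and $(1-\eta)^{1/2}A$ in place of $O$ and $A$, and so on. Each step changes the structure only in the current open set, so the bound $A/\eta$ persists. After $k$ steps $|N'|<(1-\eta)^{k/2}A$ outside a set of volume less than $k\delta'$. Choosing first $k$ and then $\delta'$ proves the proposition with $C_n=1/\eta$.
\end{proof}

\section{Symplectic forms outside a toric region}\label{s3}

We identify homotopy classes of almost complex structures with homotopy classes of nondegenerate $2$-forms. Our local model is
\[
U=T^{n-1}\times\R^{n-1}\times\C ,
\]
with angles $\varphi_2,\dots,\varphi_n$ on $T^{n-1}$ and coordinates $y=(y_2,\dots,y_n)$ and $z=\sqrt{2\rho}\,e^{i\varphi_1}$. The torus $T^n$ acts by translating the $\varphi_j$. The orbit space is the half-space with coordinates $(\rho,y)$, $\rho\geq0$, and its boundary corresponds to $D=\{z=0\}$. We write $U_r=\{|(y,z)|\leq r\}$. A form on an invariant open set is called \emph{standard} if it is locally $\sum d\mu_j\wedge d\varphi_j$ with invariant functions $\mu_j$.

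\begin{prop}\label{toric}
For every class $\sigma$ there are a nondegenerate $2$-form $\omega$ in $\sigma$, an open set $V\subset M$ identified with an invariant open subset of $U$, and a compact invariant set $K\subset V$, such that
\begin{enumerate}
\item[(i)] $d\omega=0$ on $M\setminus K$;
\item[(ii)] $\omega$ is invariant on $V$ and standard on $V\setminus K$;
\item[(iii)] near $D\cap V$ we have $\omega=\omega_D+d\rho\wedge d\varphi_1$, where $\omega_D$ is pulled back from $D$.
\end{enumerate}
\end{prop}

We use three theorems from contact topology.

\medskip
\noindent\textbf{(A)} (Eliashberg--Murphy \cite[Theorem 1.1]{EM}.) Let $W$ be a compact connected cobordism of dimension $2n\geq4$ between nonempty closed contact manifolds $(\p_\pm W,\xi_\pm)$. Let $\omega$ be a nondegenerate $2$-form on $W$ which is a symplectization of $\xi_\pm$ near $\p_\pm W$, with the Liouville field entering along $\p_-W$ and leaving along $\p_+W$. Suppose that $\xi_-$ is overtwisted, and if $n=2$ that $\xi_+$ is also overtwisted. Then $W$ carries a Liouville cobordism structure $\lambda$ from $\xi_-$ to $\xi_+$ such that $d\lambda$ is homotopic to $\omega$ through nondegenerate forms which are fixed along $\p W$ up to positive factors.

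\medskip
\noindent\textbf{(B)} (Eliashberg \cite{El}, Borman--Eliashberg--Murphy \cite{BEM}; see also \cite[Section 1]{EM}.) Every almost contact structure is homotopic to an overtwisted contact structure. Suppose two contact structures on a compact connected manifold $F$ are overtwisted in the interior and are joined by a path of almost contact structures which is constant near $\p F$. Then the path is homotopic, relative to its ends and to a neighborhood of $\p F$, to a path of contact structures.

\medskip
\noindent\textbf{(C)} (Casals--Murphy--Presas \cite[Theorem 1.1]{CMP}.) A contact manifold of dimension $2n-1\geq5$ is overtwisted if it contains $(\R^3\times\C^{n-2},\ker(\alpha_{ot}+\lambda_{st}))$. Here $\alpha_{ot}$ is any overtwisted contact form on $\R^3$ and $\lambda_{st}$ is the radial Liouville form.

\begin{proof}[Proof of Proposition \ref{toric}]
We orient $U$ by the embedding
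\begin{equation}\label{emb}
U\to\C^n,\qquad (\varphi,y,z)\mapsto(z,e^{y_2+i\varphi_2},\dots,e^{y_n+i\varphi_n}).
\end{equation}
Call an invariant nondegenerate form \emph{admissible} if it induces this orientation and is positive on the $z$-plane at points of $D$. An invariant form is determined by its values along the half-space $\{\varphi_2=\dots=\varphi_n=0,\ z\geq0\}$. At a point of $D$, invariance means that $TD$ and the $z$-plane are orthogonal for the form. So continuous admissible forms correspond to maps from the half-space to a space $\Gamma\simeq SO(2n)/U(n)$ which send the boundary into a subspace $\Gamma'\simeq SO(2n-2)/U(n-1)$. They can be smoothed by approximation and averaging. The space $\Gamma$ is simply-connected and $\Gamma'$ is connected. The fibration $SO(2n)/U(n)\to S^{2n-2}$ gives
\begin{equation}\label{pi}
\pi_{n-1}(\Gamma,\Gamma')=\pi_{n-1}(S^{2n-2})=0 .
\end{equation}
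Any two admissible forms on $U_r$ are homotopic through admissible forms, as one sees by contracting the half-ball to the origin.

\medskip
\emph{Step 1. A concave cap.} The form $\beta=\rho\,d\varphi_1+\sum_{j\geq2}y_jd\varphi_j$ restricts to a contact form on $\p U_1$. If $n=2$, we modify $\beta$ by an invariant full Lutz twist along one circle of $D\cap\p U_1$; the result is overtwisted and is still a combination of $d\varphi_1,d\varphi_2$ with invariant coefficients. Extend $\beta$ radially and consider $d(e^{-r}\beta)$ near $\p U_1$, where $r=|(y,z)|$. This form is standard and symplectic, and its Liouville field points into $U_1$. After the reflection $y_2\mapsto-y_2$, if necessary, it is admissible. By \eqref{pi} it extends to an admissible form $\omega$ on $U_1$.

\medskip
\emph{Step 2. An overtwisted piece inside the cap.} On $T^{n-1}\times\R^{n-2}\times\C$ consider the contact form
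\[
\alpha=\sin\rho\,d\varphi_1+\cos\rho\,d\varphi_2+\sum_{j\geq3}y_jd\varphi_j .
\]
The first two terms define a contact form $\alpha_{ot}$ on $S^1\times\C$ with complete Reeb flow $\Psi_t$, and $\alpha_{ot}$ is overtwisted on $(0,2\pi)\times\C\cong\R^3$. For $n\geq3$ take a symplectic embedding $\iota:\C^{n-2}\to T^*T^{n-2}$, a product of area-preserving embeddings of the plane into the cylinder. Write $\iota^*\sum y_jd\varphi_j=\lambda_{st}+dG$. The embedding $(x,x')\mapsto(\Psi_{-G(x')}(x),\iota(x'))$ pulls $\alpha$ back to $\alpha_{ot}+\lambda_{st}$. So $\alpha$ is overtwisted, by (C). Fix a compact invariant domain $F\cong T^{n-1}\times B^n$ with an overtwisted disc in its interior.

The symplectization, with the form $d(e^s\alpha)$, is equivariantly identified with $U$ by $s=y_2$. After a dilation of $(y,z)$, and a reflection of $y_2$ if necessary, this form is admissible and
\[
Z=[-1,0]\times F
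\]
lies in the interior of $U_{1/2}$. By a homotopy of admissible forms supported in the interior of $U_1$, we arrange that $\omega=d(e^s\alpha)$ near $U_{1/2}$.

Next take a radial segment in the interior of the orbit space, from $r=\frac12$ to $r=1$. Near its two ends $\omega=\sum d\mu_j\wedge d\varphi_j$, where the two germs of $\mu=(\mu_1,\dots,\mu_n)$ are local diffeomorphisms to $\R^n$ with Jacobians of the same sign. They extend to a local diffeomorphism near the whole segment: join them by an immersed curve in $\R^n$ with a normal framing. The resulting standard form is homotopic to $\omega$ along the segment, relative to the ends, because $\pi_1(\Gamma)=0$. So we may assume that $\omega$ is standard near the orbits over the segment.

Now $\omega$ is standard outside a compact invariant set $K\subset\operatorname{int}U_1\setminus U_{1/2}$, and $U_{1/2}$ is joined to $\p U_1$ in the complement of $K$.

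\medskip
\emph{Step 3. The complement of the cap and a ball.} Represent $\sigma$ by a form which is the Euclidean symplectic form in a chart. Embed a neighborhood of $U_1$ in this chart by \eqref{emb} and a dilation. The Euclidean form is admissible, so $\sigma$ has a representative $\omega$ which agrees near $U_1$ with the form just constructed.

Let $B\subset M\setminus U_1$ be a closed ball. By (B) we may assume that near $\p B$ the form $\omega$ is the symplectization of an overtwisted contact form, with Liouville field pointing out of $B$. The closure $W$ of $M\setminus(U_1\cup B)$ is connected. Apply (A) with $\p_-W=\p B$ and $\p_+W=\p U_1$. We multiply $\lambda$ by a small constant and insert a piece of the symplectization along $\p_+W$, so that it matches $e^{-r}\beta$. On $B$ we adjust the form by the corresponding positive factor and a homotopy in a collar. We obtain a form $\omega$ in $\sigma$ which is unchanged near $U_1$ and closed outside $K\cup B$. The sphere $\p B$ is still of contact type, with outward Liouville field.

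\medskip
\emph{Step 4. Absorbing the ball.} Choose an interior point of $\{0\}\times F$ which is not on the overtwisted disc. By Step 2 it can be joined to $\p B$ by an embedded arc whose interior avoids $K\cup Z\cup B$. We take the arc to follow the Liouville trajectories near its ends. The core of a Weinstein $1$-handle \cite{Wei} attached at these two points is an arc with the same symplectic germs at its ends. By the relative isotropic neighborhood theorem, and since $Sp(2n-2,\R)$ is connected, the two arcs have symplectomorphic neighborhoods. Hence a sufficiently thin Weinstein handle embeds in $M$ along our arc.

Let $R$ be the union of $Z$, the handle and $B$. It is disjoint from $K$. Its upper boundary $F\#\p B$ is of contact type and contains the overtwisted disc. As $B$ is a ball, there is a diffeomorphism $R\cong[-1,0]\times F$ which is the identity near the bottom $\{-1\}\times F$ and near the side $[-1,0]\times\p F$. The restrictions of $\omega$ to the slices $\{s\}\times F$ give a path of almost contact structures, constant near $\p F$, whose ends are overtwisted contact structures. Conversely such a path, together with the orientation, determines the nondegenerate form up to a contractible choice.

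By (B) and Gray's theorem the path is homotopic to $(\Phi_s)_*\ker\alpha$, for an isotopy $\Phi_s$ which is the identity near $\p F$ and for $s$ near $-1$. We change the identification $R\cong[-1,0]\times F$ by $(s,x)\mapsto(s,\Phi_s(x))$. The path then becomes homotopic to the constant path $\ker\alpha$. Parametrizing a collar of the top by the Liouville flow, we have $\omega=d(e^{s+h}\alpha)$ near $s=0$, where $h$ is a function on $F$ vanishing near $\p F$.

Since $h$ may be very negative, we lower the bottom of $Z$. Choose a function $b_0(s)$ with $b_0'>0$, with $b_0(s)=s$ for $s\geq-\frac12$, and with $b_0(-1)<\min h-1$. In the original coordinates on $U_{1/2}$ the forms
\[
\omega_t=d\big(e^{(1-t)s+tb_0(s)}\alpha\big),\qquad 0\leq t\leq1,
\]
are admissible and standard. Let $\chi$ be an invariant cutoff function which equals $1$ near $[-1,-\frac12]\times F$ and is supported in $U_{1/2}$, away from the handle. On the support of $\chi$ replace the value of $\omega$ at $x$ by that of $\omega_{\chi(x)}$. This is a homotopy, and it changes nothing where $s\geq-\frac12$. It enlarges $K$ by a compact invariant set which is disjoint from $R$.

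There is now a function $b(s,x)$ on $R\cong[-1,0]\times F$ with $\p_sb>0$, equal to $s+h$ near the top and to $b_0$ near the bottom and the side. We replace $\omega$ on $R$ by the symplectic form $d(e^b\alpha)$. The two forms agree near $\p R$. They are homotopic relative to $\p R$, since their paths of almost contact structures are homotopic. The new form lies in $\sigma$ and satisfies (i). It satisfies (ii) if $V$ is a small invariant neighborhood of $K$, disjoint from $R$.

\medskip
\emph{Step 5. The product condition.} Along $D\cap V$ we have $\omega=\omega_D+c\,d\rho\wedge d\varphi_1$ with a function $c>0$. Outside $K$ the forms $d\mu_j=-\iota_{\p/\p\varphi_j}\omega$ are a coframe of the orbit space. Let $\nu$ be the vector field with $d\mu_1(\nu)=1$ and $d\mu_j(\nu)=0$ for $j\geq2$. After enlarging $K$ slightly, we extend $\nu$ across $K$ so that $c\,d\rho(\nu)=1$ on the boundary of the orbit space.

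By uniqueness of collars we can change the coordinates $(\rho,y)$ so that $\nu=\p/\p\rho$ near the boundary. We keep the angles, so that (ii) is preserved. Now $\omega-\omega_D-d\rho\wedge d\varphi_1$ vanishes at the points of $D$, and it vanishes identically near $D\setminus K$. Cutting it off in a thin neighborhood of $D$ is a $C^0$-small change of $\omega$. After one more small enlargement of $K$, conditions (i)--(iii) hold.
\end{proof}

\section{Almost Hermitian structures with small torsion}\label{s4}

In this section we prove Theorem \ref{main1}. We first combine the two previous sections.

\begin{lemma}\label{most}
There is a constant $C=C(M,\sigma)$ such that for every $\delta>0$ there is an almost Hermitian structure in $\sigma$ with
\[
\Vol(M)\leq C,\qquad \sup_M|\nabla J|\leq C,\qquad \Vol\{|\nabla J|\geq\delta^2\}<\delta .
\]
\end{lemma}

\begin{proof}
Take $\omega,V,K$ from Proposition \ref{toric}. Shrinking $V$, choose a compatible $J$ on $M$ which is invariant on $V$ and which near $D$ is the product of a structure on $D$ and the standard one on $\C$. Choose an invariant function $0\leq\chi\leq1$ which vanishes near $K$, equals $1$ outside a compact subset of $V$, and is independent of $\rho$ near $D$. Fix $\rho_0>0$ such that, near the support of $1-\chi$, these product conditions hold for $\rho\leq2\rho_0$. Let $0\leq\kappa(\rho)\leq1$ vanish near $0$ and equal $1$ for $\rho\geq\rho_0$. For $0<t\leq1$ put
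\[
\ell=t+(1-t)\chi,\qquad m=\ell^{\kappa(\rho)} .
\]
We transform the whole structure by the bundle automorphism
\[
d\varphi_1\mapsto m\,d\varphi_1,\quad d\rho\mapsto m^{-1}d\rho,\quad d\varphi_j\mapsto\ell\,d\varphi_j,\quad dy_j\mapsto\ell^{-1}dy_j\quad(j\geq2).
\]
It is the identity near $D$ and where $\chi=1$, so the new structure is smooth on $M$. It has the same volume form and homotopy class as the old one. By (ii) and (iii), $\omega$ is unchanged outside $K$. We claim that
\begin{equation}\label{collapse}
|\nabla J|\leq C(\ell+|d\chi|_0),
\end{equation}
where $|\cdot|_0$ is the original norm and $C$ is independent of $t$.

Where $\rho\geq\rho_0$, write $x=(\rho,y)$. Locally there is a new unitary coframe
\[
\theta^k=\sum_j\big(a^k_j(x)\,\ell\,d\varphi_j+b^k_j(x)\,\ell^{-1}dx_j\big)
\]
with $a,b$ independent of $t$. In the new metric $|dx_j|\leq C\ell$ and $|d\varphi_j|\leq C/\ell$. Hence $|da|+|db|\leq C\ell$ and $|d\log\ell|\leq C|d\chi|_0$, and \eqref{collapse} follows from \eqref{coframe}.

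Where $\rho\leq2\rho_0$, the same estimate applies to a coframe $\theta^2,\dots,\theta^n$ pulled back from $D$. This bounds $d\omega$, because the summand $d\rho\wedge d\varphi_1$ is unchanged. The remaining form is $\theta^1=m^{-1}d|z|+im|z|\,d\varphi_1$. Modulo the $(1,1)$-form $\theta^1\wedge\bar\theta^1$ we have $d\theta^1=-\kappa\,d\log\ell\wedge\bar\theta^1$. This bounds $N$ and proves \eqref{collapse}.

Thus the torsion is bounded independently of $t$, and it is at most $Ct$ on $K$. Take $t$ with $Ct<\delta^2$ and apply Proposition \ref{conc} to $O=M\setminus K$, with a sufficiently small parameter.
\end{proof}

The next lemma uses the familiar $U(n)$-invariant ansatz to remove the volume, or the diameter, of a flat ball.

\begin{lemma}\label{ball}
Let $B\subset\C^n$ be a round ball and $\delta>0$. There are Hermitian structures on $B$, equal to the flat one near $\p B$ and homotopic to it relative to $\p B$, of each of the following two kinds:
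\begin{enumerate}
\item[(a)] $\Vol(B)<\delta$ and $|\nabla J|<\delta$;
\item[(b)] $\diam(B)<\delta$, $\nabla J=0$, and the volume is that of the flat ball.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take the unit ball. Let $u=|z|^2$ and let $\alpha_0$ be the standard contact form on $S^{2n-1}$. Write the round metric as $\alpha_0^2+g_T$ and put $\Omega=\frac12d\alpha_0$. For positive functions $v(u),a(u)$ set
\[
g=\frac{v^2}{4a^2}du^2+a^2\alpha_0^2+u\,g_T,\qquad \omega=\frac v2\,du\wedge\alpha_0+u\,\Omega .
\]
The flat structure has $v=1$ and $a=\sqrt u$. We require these values near $u=0$ and $u=1$. Linear interpolation of $v$ and $a$ gives the homotopy. The almost complex structure is a radial reparametrization of the standard one, so $N=0$. We compute $d\omega=(1-v)du\wedge\Omega$ and, with dimensional constants,
\[
|d\omega|=\frac{C\,a\,|1-v|}{uv},\qquad \Vol(B)=C'\int_0^1vu^{n-1}du,\qquad \diam(B)\leq\int_0^1\frac va\,du .
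\]
For (a), choose $v$ with small integral, and then choose $a$ very small on the support of $1-v$. For (b), take $v=1$ and take $a\geq\sqrt u$ very large outside small neighborhoods of $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the structure of Lemma \ref{most}. In what follows $C$ is independent of $\delta$. By Vitali's theorem there are finitely many disjoint closed geodesic balls in $\{|\nabla J|<\delta^2\}$ whose complement in $M$ has volume less than $2\delta$. On each ball let $P(x)$ be the pair of coefficient matrices of $(g,J)$ in normal coordinates built on a unitary frame. We take the balls so small that $P$ is close to the Euclidean pair $P(0)$ and $|\p P|\leq C\delta^2$.

On a ball of radius $r$ replace $P(x)$ by $P(\chi(|x|/r)x)$, where $0\leq\chi\leq1$ vanishes on $[0,1-\delta]$, equals $1$ near $1$, and satisfies $|\chi'|\leq2/\delta$. The result is an almost Hermitian structure in $\sigma$ with torsion at most $C\delta$ on the ball. It is flat on the concentric ball of radius $(1-\delta)r$. The complement in $M$ of these flat balls has volume at most $C\delta$. We apply Lemma \ref{ball}(a) to each flat ball with a sufficiently small parameter, and obtain
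\[
\Vol(M)\leq C\delta,\qquad \sup_M|\nabla J|\leq C .
\]
After rescaling to volume one, $\sup|\nabla J|\leq C\delta^{1/2n}$.

It remains to reduce the diameter. Suppose $\Vol(M)=1$ and $|\nabla J|\leq\epsilon$. Since $\dim M\geq4$, by general position there are finitely many disjoint embedded geodesic segments whose initial points are $\epsilon$-dense and whose end points lie in one ball of radius $\epsilon$. Along each segment, slightly prolonged, choose a unitary frame which begins with the tangent vector and has covariant derivative $O(\epsilon)$. In the corresponding Fermi coordinates $(t,x')$, the pair $P$ is Euclidean on the axis and $|\p P|\leq C\epsilon$ near the axis, with $C$ now dimensional.

Replace $P(t,x')$ by $P(t,\chi x')$, where $\chi$ vanishes within distance $r$ of the segment, equals $1$ beyond distance $2r$, and satisfies $|\p\chi|\leq C/r$. For small $r$ the metric changes arbitrarily little in $C^0$, the torsion is at most $C\epsilon$, and the structure is flat near the segments. Cover each segment, up to length $\epsilon$, by finitely many disjoint flat balls centered on it. Apply Lemma \ref{ball}(b) so that the diameters of all these balls add up to less than $\epsilon$. The resulting structure has diameter and torsion at most $C\epsilon$, and its volume is close to one. A final rescaling completes the proof.
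\end{proof}

\section{Energy-minimizers in a prescribed homotopy class}\label{s5}

Now let $\dim M=4$. We identify skew endomorphisms with $2$-forms, and normalize their inner product so that compatible almost complex structures have length one. This changes $\cE_2$ by a fixed factor. Then $\cJ_g$ consists of the unit sections of $\Lambda^+$ and the unit sections of $\Lambda^-$. With $\Delta=-\nabla^*\nabla$ we have $\langle\Delta J,J\rangle=-|\nabla J|^2$, so that
\begin{equation}\label{lower}
\cE_2(J)\geq\int_M|\nabla J|^4dv .
\end{equation}

Fix once and for all the K\"ahler metric $g_*$ on $\C^2$ with potential
\[
|z|^2+\chi\cdot\big(t^{-1}\log(1+t|z|^2)-|z|^2\big),
\]
where $\chi$ is supported in $B_{1/2}$ and equals $1$ near $0$, and $t>0$ is small. Near $0$ it is a Fubini--Study metric, so its holonomy on $B_1$ is $U(2)$. Hence the only parallel $2$-forms on $B_1$ are the multiples of its K\"ahler form.

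Let $0<\epsilon<1$, take $(g,J)$ from Theorem \ref{main1}, and orient $M$ by $J$. For large $k$ choose a maximal $2$-separated set $\{x_i\}$ in $(M,k^2g)$. We write $B_r^i$ for the balls of $k^2g$ about $x_i$. The $B_1^i$ are disjoint, the $B_2^i$ cover $M$, and the $B_4^i$ have bounded overlap. In normal coordinates built on a unitary frame at $x_i$, the pair $(k^2g,J)$ differs from the Euclidean one by $C\epsilon/k+O(k^{-2})$ in $C^4(B_5)$. Let $h_i$ be the $J$-invariant part of $g_*-g_{\rm Eucl}$, transplanted by these coordinates, and put
\[
g_k=k^2g+\sum_ih_i .
\]
From now on $k$ is sufficiently large, the metric is $g_k$, and $C$ denotes an absolute constant. The metric $g_k$ is compatible with $J$ and has uniformly bounded geometry. On $B_1^i$ the pair $(g_k,J)$ is within $C\epsilon/k$ of the K\"ahler model in $C^4$. Therefore
\begin{equation}\label{small}
|\nabla J|+|\nabla^2J|\leq C\epsilon/k,\qquad \Vol(M)\leq Ck^4 .
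\end{equation}
Let $Q=J^\perp\subset\Lambda^2$, with the connection $D$ obtained by projecting $\nabla$. It preserves the subbundle $Q^+=Q\cap\Lambda^+$.

\begin{lemma}\label{gap}
Every $C^1$ section $\psi$ of $Q$ satisfies
\[
\int_{B_4^i}|\psi|^2\leq C\int_{B_4^i}|D\psi|^2\quad\text{for all }i,\qquad \int_M|\psi|^2\leq C\int_M|D\psi|^2 .
\]
\end{lemma}

\begin{proof}
In the model, $Q$ has no nonzero parallel section on $B_1$. By Rellich's theorem $\int_{B_1}|\psi|^2\leq C\int_{B_1}|D\psi|^2$. This inequality is stable under $C^0$-small changes of the metric and of the connection, so it holds on $B_1^i$. The Poincar\'e and Kato inequalities give
\[
\int_{B_4^i}|\psi|^2\leq C\int_{B_1^i}|\psi|^2+C\int_{B_4^i}|D\psi|^2 .
\]
This proves the first inequality. The second follows by summation.
\end{proof}

\begin{lemma}\label{upper}
There is $\tilde J\in\cJ_{g_k}$, homotopic to $J$, with $\cE_2(\tilde J)\leq C\epsilon^4$.
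\end{lemma}

\begin{proof}
Write $\Delta J=\tau-|\nabla J|^2J$, where $\tau$ is a section of $Q^+$. By Lemma \ref{gap} there is a smooth section $\psi$ of $Q^+$ with $D^*D\psi=\tau$. We apply Lemma \ref{gap} to $|\psi|\psi$ and pair the equation with $|\psi|^2\psi$, to get
\[
\int_M|\psi|^4\leq C\int_M|\psi|^2|D\psi|^2\leq C\int_M|\tau||\psi|^3 .
\]
Thus $\|\psi\|_{L^4}\leq C\|\tau\|_{L^4}$. Summing the interior $L^4$ estimates for $B_2^i\subset B_4^i$ and using \eqref{small}, we obtain
\begin{equation}\label{psi}
\|\psi\|_{L^4}+\|D\psi\|_{L^4}\leq C\|\tau\|_{L^4}\leq C\epsilon .
\end{equation}
Put $u=J+\psi$. Then $|u|\geq\max(1,|\psi|)$, and $\tilde J=u/|u|$ is a unit section of $\Lambda^+$ homotopic to $J$. We compute
\begin{align*}
\nabla_ju&=\nabla_jJ+D_j\psi-\langle\psi,\nabla_jJ\rangle J,\\
\Delta u&=-\big(|\nabla J|^2+2\langle D\psi,\nabla J\rangle+\langle\psi,\tau\rangle\big)J-\sum_j\langle\psi,\nabla_jJ\rangle\nabla_jJ ,
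\end{align*}
where the linear term $\tau-D^*D\psi$ has cancelled. By the chain rule,
\[
|\Delta\tilde J|\leq\frac{|\Delta u|}{|u|}+C\frac{|\nabla u|^2}{|u|^2}\leq C\big(|\nabla J|^2+|D\psi|^2+|\psi|^2+|\tau|^2\big).
\]
The lemma follows from \eqref{small} and \eqref{psi}.
\end{proof}

The next lemma uses the averaging argument of Schoen and Uhlenbeck \cite{SU}.

\begin{lemma}\label{pin}
There is an absolute constant $c>0$ such that every $J'\in\cJ_{g_k}$ with $\|\nabla J'\|_{L^4}\leq c$ is homotopic to $J$ or to $-J$.
\end{lemma}

\begin{proof}
For $x\in M$ trivialize $\Lambda^2$ near $x$ by radial parallel transport. Let $J'_t(x)$ be the average of $J'$ over the ball of radius $t$ in $g_k$-normal coordinates at $x$, and let $J_0'=J'$. This is a continuous family of sections of the same bundle $\Lambda^\pm$ as $J'$. In the trivialization $|\p J'|\leq C(|\nabla J'|+t)$. By the Poincar\'e and H\"older inequalities, the average of $|J'-J_t'(x)|$ over the ball is at most $C(c+t^2)$. Since $|J'|=1$, there is an absolute $t_0>0$ such that $|J'_t|\geq\frac12$ for $0\leq t\leq t_0$, provided $c$ is small. We may assume that each ball of radius $t_0$ lies in some $B_4^i$.

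The component $\psi'=J'-\langle J',J\rangle J$ satisfies $|D\psi'|\leq|\nabla J'|+|\nabla J|$. By Lemma \ref{gap} and \eqref{small}, $\|\psi'\|_{L^2(B_4^i)}\leq C(c+1/k)$. In the trivialization $J$ differs from $J(x)$ by at most $C/k$. So the component of $J'_{t_0}(x)$ in $Q_x$ has length at most $Ct_0^{-2}(c+1/k)$, which is less than $\frac14$ if $c$ is small and $k$ is large.

Therefore $\langle J'_{t_0},J\rangle$ vanishes nowhere. It follows that $J'$ is a section of $\Lambda^+$, and that the linear path from $J'_{t_0}$ to one of $\pm J$ avoids zero. Normalizing $J'_t$ and this path gives the homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $g'$ be a metric close to $g_k$ in $C^2$. Conjugation by $(g_k^{-1}g')^{1/2}$ is a bijection between $\cJ_{g'}$ and $\cJ_{g_k}$ which preserves homotopy classes. It changes $\|\nabla J'\|_{L^4}$ by a factor close to one and a small additive error, uniformly in $J'$. By Lemma \ref{pin} and \eqref{lower},
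\[
E_{g'}(\sigma')\geq c_0:=(c/2)^4\qquad\text{for all }\sigma'\neq\pm\sigma .
\]
The energy of the conjugate of $\tilde J$ depends continuously on $g'$ in $C^2$. So Lemma \ref{upper} gives $E_{g'}(\sigma)\leq C\epsilon^4$, where $\epsilon$ is arbitrary and $C$ is absolute. The last assertion follows because minimizers are smooth \cite{He,HJ} and have energy at most $E_{g'}(\sigma)<c_0$.
\end{proof}

\section{Appendix}

The invariance conjecture in \cite[Section 4.2]{He} was motivated by a second conjecture, that the Euler--Lagrange operator $B(g,J)=[J,\Delta_g^2J]$ is transverse to the zero section when $g$ and $J$ both vary. Theorem \ref{main2} concerns open sets of metrics, so no transversality result can make the minimizing class an invariant. We also record that the transversality conjecture needs an exception.

\begin{prop}
If $g$ is hyperk\"ahler and $J$ is one of its hyperk\"ahler complex structures, then $B$ is not transverse to the zero section at $(g,J)$.
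\end{prop}

\begin{proof}
The operator $B$ takes values in the skew endomorphisms which anticommute with $J$. Among these there is a parallel complex structure $I$. Let $(g_t,J_t)$ be a variation through almost Hermitian structures, and put $A=\frac{d}{dt}\Delta_{g_t}J_t|_{t=0}$. Since $\nabla J=0$, the variation of $B$ is $[J,\Delta A]=\Delta[J,A]$. This is $L^2$-orthogonal to $I$, so the linearization is not onto.
\end{proof}

We do not know whether transversality holds at all other solutions.

\end{document}
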